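\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bR}{\bar R}
\newcommand{\ba}{\bar a}
\newcommand{\bP}{\bar P}
\newcommand{\Ge}{\nabla_\ep}
\newcommand{\De}{D_\ep}
\newcommand{\Dive}{\mathrm{div}_\ep}
\newcommand{\GG}{\nabla_\Gamma}
\newcommand{\LG}{\Delta_\Gamma}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iW}{\int_{\T^2}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
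\newcommand{\df}{\mathfrak e}
\newcommand{\dt}{\,\mathrm dt}

\begin{document}
\title{The one-dimensional blood flow equations as the limit of a viscous fluid in a thin elastic tube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the three-dimensional incompressible Navier--Stokes equations in a tube with radius of order $\ep$. The wall is an elastic shell moved by the fluid, and Navier's friction law holds on it. We show that finite energy dissipative solutions exist and converge, as $\ep\to0$, to a smooth solution of the nonlinear one-dimensional blood flow equations. The result holds on any compact time interval on which that solution is smooth and slower than the flexural waves of the wall. The displacements may be of the order of the radius, and no symmetry is imposed on the three-dimensional flow. Three regimes of viscosity and friction lead to Euler's model, to the hyperbolic model with friction and to a viscous model. In the first one the error can be as small as $O(\ep^2)$.
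\end{abstract}

\section{Introduction}

The propagation of the pulse along an artery is usually computed from a system in one space variable. Its unknowns are the area $A(t,z)$ of the cross-section and the flow rate $Q(t,z)$:
\begin{equation}\label{i1}
\partial_tA+\partial_zQ=0,\qquad
\partial_tQ+\partial_z\Big(\frac{Q^2}{A}\Big)+A\,\partial_zP=-K_R\frac QA .
\end{equation}
The pressure $P$ is a given increasing function of $A$, called the tube law, and $K_R\ge0$ is a resistance. The frictionless system goes back to Euler \cite{Eu}. For its modern use see \cite{HL,FLQ,CK}, and for dispersive and viscoelastic variants see \cite{MDL,AGY}.

System \eqref{i1} is obtained by averaging the Navier--Stokes equations over the cross-section and postulating a velocity profile. It is natural to ask whether the solutions of the coupled three-dimensional problem really approach those of \eqref{i1} when the vessel becomes slender. As far as we know, this question has been open for every choice of conditions on the wall. We answer it for Navier's condition.

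Let $(\ep r,\theta,z)$ be cylindrical coordinates. We take $z\in\T=\R/\mathbb Z$ and write $\T^2$ for the torus of the variables $(\theta,z)$. The fluid occupies the tube $\{r<R(t,\theta,z)\}$, whose radius $\ep R$ is one of the unknowns. The velocity $W$ and the pressure $p$ satisfy
\begin{equation}\label{i2}
\begin{gathered}
\partial_tW+W\cdot\nabla W=\mathrm{div}\,\mathbb S+fe_z,\qquad \mathrm{div}\,W=0,\\
\mathbb S=-p\,\mathbb I+\nu(\nabla W+\nabla W^T),
\end{gathered}
\end{equation}
where $f(t,z)$ is a given smooth driving force. The wall moves radially. Its vector area element is $\ep N\,\mathrm d\theta\,\mathrm dz$, and $s$ denotes the velocity of the fluid relative to it:
\[
N=Re_r-R_\theta e_\theta-\ep RR_ze_z,\qquad s=W|_{\rm wall}-\ep R_te_r .
\]
Subscripts on functions denote derivatives, and components carry superscripts. On the wall we impose impermeability, Navier's law and the balance of radial forces:
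\begin{gather}
s\cdot N=0,\qquad (\mathbb SN+\ep k\,s)\times N=0,\label{i3}\\
m\ep^2R_{tt}+R\,P(z,R)+\cL R=-\mathbb SN\cdot e_r .\label{i4}
\end{gather}
Here $k>0$ is the friction coefficient per unit reference area, $m>0$ is the mass of the wall, and $\cL$ is the fourth order shell operator of Section \ref{mI}.

The rigorous reductions of such problems known to us concern regimes without the convective term of \eqref{i1}. \v Cani\'c and Mikeli\'c \cite{CM} and Panasenko and Stavre \cite{PS} treat Stokes flows with linearized coupling. Bukal and Muha \cite{BM} allow large displacements in a planar channel and obtain a parabolic thin-film equation. For flows with moderate Reynolds number, \cite{CLMT} combines a priori bounds with an asymptotic expansion. Weak solutions of related coupled problems are constructed in \cite{MC1,MC2,LR} and, with Navier's condition, in \cite{MC3}. A weak--strong uniqueness theorem for a plate is proved in \cite{SS}.

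Our main tool comes from dimension reduction for compressible fluids in rigid domains. Ducomet, Caggio, Ne\v casov\'a and Pokorn\'y \cite{DCNP}, following \cite{BFN,MN}, insert the smooth solution of the reduced system into the relative entropy inequality of the three-dimensional one. They then absorb the remainder by the entropy and the dissipation, uniformly in the thickness. Bella, Feireisl, Lewicka and Novotn\'y \cite{BFLN} treat a rigid nozzle in this way, with a velocity corrected to follow the wall. In our problem the fluid is incompressible, and the area of the tube takes the place of the density. Three new difficulties arise.

First, the two solutions live in different domains. We do not map one domain onto the other. We extend the reduced velocity to a solenoidal field in the whole space, and we let this field determine the test function for the shell. That function is one derivative less regular than $R$, and the loss is recovered by an integration by parts. The potential energy is compared over the region between the two walls, as in the distance functional of \cite{IPTT} for free surfaces.

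Second, the resulting functional contains a term without a sign, the momentum of the waves in the wall. It is coercive if the flow is slower than these waves. This is related to the classical flutter of flexible boundaries \cite{Be}.

Third, a wall with finite energy need not be Lipschitz, so the usual Korn inequality is not available. We replace it by identities built on explicit stress fields of Airy and Poiseuille type.

We do not treat the no-slip condition. With it, the frictionless limit raises the unsolved problem of the inviscid limit at a wall. Navier's law plays here the role it has in the formal derivation of the Saint-Venant system by Gerbeau and Perthame \cite{GP}. We also do not consider inlets, junctions or shocks.

Section \ref{m} contains the hypotheses, the notion of solution with its existence proof, the target system and the main result. The relative entropy inequality is derived in Section \ref{rei}, and the main result is proved in Section \ref{pr}.

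\section{Hypotheses and the target system}\label{m}

\subsection{The law of the wall}\label{mI}

We assume that $P\in C^\infty(\T\times(0,\infty))$ and $\partial_RP>0$. The dependence on $z$ allows for tapering and variable stiffness. The associated energy density is
\[
\cW(z,R)=\int_1^RP(z,\rho)\rho\,\mathrm d\rho .
\]
With $\GG=(\partial_\theta,\ep\partial_z)$, $\LG=\partial_\theta^2+\ep^2\partial_z^2$ and constants $b>0$, $b_1,b_2\ge0$, we set
\[
\cL=b\LG^2-b_1\partial_\theta^2-b_2\ep^2\partial_z^2,\qquad
B(R,\zeta)=\iW\big(b\LG R\,\LG\zeta+b_1R_\theta\zeta_\theta+b_2\ep^2R_z\zeta_z\big).
\]
The linear cylindrical Koiter shell with radial displacement \cite{MC2} has this form, with $P=\beta(1-1/R)$. The common law $P=\beta(z)(R-R_{\rm ref}(z))$, $\beta>0$, is also admitted.

\subsection{Scaling}\label{mII}

Let $\ell$ and $L$ be the radius and the length of the vessel, and let $c$ be a typical pulse speed. Equations \eqref{i2}--\eqref{i4} use $L$, $L/c$ and $\rho_fc^2$ as units of length, time and stress, where $\rho_f$ is the density of the fluid. Then
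\[
\ep=\frac\ell L,\qquad \nu=\frac{\mu_f}{\rho_fcL},\qquad m=\frac{\rho_sh_s}{\rho_f\ell},\qquad b=\frac{D_s}{\rho_fc^2\ell^3}.
\]
Here $\mu_f$ is the viscosity, and $\rho_s$, $h_s$, $D_s$ are the density, thickness and flexural rigidity of the wall. Thus $m,b,b_1,b_2$ stay fixed when a given vessel is observed on ever longer scales. The numbers $\nu$ and $k$ may depend on $\ep$.

We divide the transverse variable by $\ep$ and call the result $y\in\R^2$, so that $r=|y|$. We put $u(t,y,z)=W(t,\ep y,z)$ and
\begin{gather*}
\Omega=\Omega(t)=\{(y,z):r<R(t,\theta,z)\},\qquad \Ge=(\ep^{-1}\nabla_y,\partial_z),\\
\Dive u=\Ge\cdot u,\qquad \De u=\tfrac12(\Ge u+\Ge u^T).
\end{gather*}
Integrals over $\Omega$ are taken with respect to $r\,\mathrm dr\,\mathrm d\theta\,\mathrm dz$, and integrals over $\T^2$ with respect to $\mathrm d\theta\,\mathrm dz$. The symbol $\|\cdot\|$ is the $L^2$ norm on either set. In the cylindrical frame,
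\begin{equation}\label{Dc}
(\De w)^{rr}=\ep^{-1}\partial_rw^r,\quad 2(\De w)^{rz}=\ep^{-1}\partial_rw^z+\partial_zw^r,\quad (\De w)^{zz}=\partial_zw^z .
\end{equation}

\subsection{Weak formulation}\label{mIII}

Let $\varphi(t,y,z)$ be a smooth field on the whole space with $\Dive\varphi=0$. On the wall it splits as $\varphi=\ep\zeta_\varphi e_r+s_\varphi$ with $s_\varphi\cdot N=0$, where
\[
\zeta_\varphi=\ep^{-1}\varphi^r-\alpha\cdot(R_\theta,R_z),\qquad \alpha=(\alpha^\theta,\alpha^z)=\Big(\frac{\varphi^\theta}{\ep r},\varphi^z\Big).
\]
We call $\varphi$ \emph{admissible} if $\partial_r\alpha=0$ in a space-time neighbourhood of the wall. Then $\alpha$, evaluated on the wall, is a smooth function of $(t,\theta,z)$. We set
\[
\|\varphi\|_*=\sup_{t,\,\overline{\Omega(t)}}|\Ge\varphi|+\sup|\GG\alpha^\theta|+\ep^{-1}\sup|\GG\alpha^z| .
\]
If $R\in H^2$ and $R_t\in L^2$, all terms of $\iW R_t\,\partial_t\zeta_\varphi$ and $B(R,\zeta_\varphi)$ are defined except two. These are $\iW F\,\alpha\cdot(F_\theta,F_z)$ with $F=R_t$ and with $F=\LG R$. We define them by the formula valid for smooth functions,
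\begin{equation}\label{conv}
\iW F\,\alpha\cdot(F_\theta,F_z):=-\frac12\iW(\partial_\theta\alpha^\theta+\partial_z\alpha^z)F^2 .
\end{equation}
The energy and the momentum are
\begin{gather*}
E=\frac12\|u\|^2+\frac{m\ep^2}2\|R_t\|^2+\iW\cW(z,R)+\frac12B(R,R),\\
M(\varphi)=\iO u\cdot\varphi+m\ep^2\iW R_t\zeta_\varphi .
\end{gather*}
At $t=0$ they are computed from the data $(R,R_t,u)(0)=(R_0,R_1,u_0)$, where $0<R_0\in H^2(\T^2)$ and $R_1,u_0\in L^2$. As in \cite{FGSW}, we allow an energy defect $\df$, and we set $\df(0)=0$.

\begin{Definition}\label{d1}
A \emph{dissipative solution} on $[0,T_1]$ is a quadruple $(R,u,s,\df)$ with the following properties.
\begin{enumerate}
\item[(i)] $R\in L^\infty(0,T_1;H^2(\T^2))\cap W^{1,\infty}(0,T_1;L^2(\T^2))$, so that $R$ is continuous; $R>0$ and $R(0)=R_0$. Moreover $\|u\|\in L^\infty(0,T_1)$, $\|\De u\|,\|s\|\in L^2(0,T_1)$, $\Dive u=0$, $s\cdot N=0$ and $0\le\df\in L^\infty(0,T_1)$.
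\item[(ii)] The trace of $u$ on the wall is $\ep R_te_r+s$, in the sense that for a.e.\ $t$ and every smooth symmetric tensor field $\Sigma$
\begin{equation}\label{green}
\iO\big(\Sigma:\De u+\Dive\Sigma\cdot u\big)=\ep^{-1}\iW\Sigma N\cdot(\ep R_te_r+s).
\end{equation}
\item[(iii)] For every admissible $\varphi$ and a.e.\ $\tau$,
\begin{multline}\label{mom}
\Big|\big[M(\varphi)\big]_0^\tau-\int_0^\tau\!\!\iO\big(u\cdot\partial_t\varphi+u\otimes u:\Ge\varphi-2\nu\De u:\De\varphi+f\varphi^z\big)\dt\\
-\int_0^\tau\Big(\iW\big(m\ep^2R_t\,\partial_t\zeta_\varphi-RP\zeta_\varphi-k\,s\cdot s_\varphi\big)-B(R,\zeta_\varphi)\Big)\dt\Big|
\\ \le10\|\varphi\|_*\int_0^\tau\df\dt .
\end{multline}
\item[(iv)] For a.e.\ $\tau$,
\begin{equation}\label{en}
E(\tau)+\df(\tau)+\int_0^\tau\big(2\nu\|\De u\|^2+k\|s\|^2\big)\dt\le E(0)+\int_0^\tau\!\!\iO fu^z\dt .
\end{equation}
\end{enumerate}
\end{Definition}

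Integration by parts shows that classical solutions of \eqref{i2}--\eqref{i4} satisfy (i)--(iv) with $\df=0$. Conversely, a smooth dissipative solution with $\df=0$ is classical. Indeed, test fields supported inside the tube give \eqref{i2}. On a smooth wall, $\alpha$ and $\zeta_\varphi$ can be prescribed freely subject to $\iW R\zeta_\varphi=0$. This gives \eqref{i3} and, after a function of time is added to $p$, also \eqref{i4}.

Taking $\Sigma=\psi\mathbb I$ in \eqref{green}, we obtain the transport formula
\begin{equation}\label{tr}
\frac{\mathrm d}{\mathrm dt}\iO\psi=\iO\psi_t+\iW\psi RR_t=\iO(\psi_t+u\cdot\Ge\psi)\qquad\text{for smooth }\psi .
\end{equation}

We call the data \emph{smooth} if $R_0$ is smooth, $u_0$ is the restriction of a smooth solenoidal field on $\R^2\times\T$, and $R_1=\zeta_{u_0}$.

\begin{Proposition}\label{ex}
Let $\ep,\nu,k,T>0$, and let the data be smooth with $0<R_-<R_0<R_+$ for two constants $R_\pm$. Then there is a dissipative solution on an interval $[0,T_1]$, $0<T_1\le T$. Either $T_1=T$, or $R(T_1,\cdot)$ takes one of the values $R_\pm$.
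\end{Proposition}

\begin{proof}
\emph{Approximation.} Consider the countably many sets $O=\{\rho_1<r<\rho_2\}$, where $0<\rho_1<\rho_2$ are trigonometric polynomials in $(\theta,z)$ with rational coefficients. The smooth solenoidal fields with $\partial_r\alpha=0$ in $O$ form a separable Fr\'echet space $Y_O$. Choose a sequence $(\varphi_j)$ of smooth solenoidal fields with $\varphi_1=u_0$ that contains a dense subset of each $Y_O$.

We look for $u=\sum_{j\le n}c_j(t)\varphi_j$, with $c(0)=(1,0,\dots,0)$, and let the wall be carried by the flow of $u$. Thus $R_t=\sum c_j\zeta_{\varphi_j}$ and $s=\sum c_js_{\varphi_j}$. For $j\le n$ we require
\begin{multline}\label{gal}
\frac{\dot c_j}n+\iO\big((\partial_tu+u\cdot\Ge u-fe_z)\cdot\varphi_j+2\nu\De u:\De\varphi_j\big)\\
+\iW\big((m\ep^2R_{tt}+RP+\cL R)\zeta_{\varphi_j}+k\,s\cdot s_{\varphi_j}\big)=0 .
\end{multline}
The matrix multiplying $\dot c$ is $\mathbb I/n$ plus a Gram matrix. Hence we have a locally Lipschitz differential equation for $c$ and the Lagrangian parametrization of the wall, the latter taken in $C^4$. It is defined as long as the unit normal $\mathbf n$ satisfies $\mathbf n\cdot e_r>0$. Multiplying \eqref{gal} by $c_j$ and summing gives \eqref{en} as an equality, with $E+|c|^2/(2n)$ in place of $E+\df$. So this quantity and the dissipation are bounded, uniformly in $n$, while $R_-\le R\le R_+$.

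The solution continues until the first time $T_n\le T$ at which $R$ reaches $R_\pm$ or $t$ reaches $T$. To see this, note that $c$ is bounded, so the wall remains a smooth embedded surface up to any limiting time. Suppose that $\mathbf n\cdot e_r$ vanished at a point at that time. It would then be bounded by a multiple of the distance to that point. But $\iW(1+|R_\theta|+|R_z|)^3$ controls the surface integral of $(\mathbf n\cdot e_r)^{-2}$, and would tend to infinity by Fatou's lemma. This contradicts the bound on $R$ in $H^2\subset W^{1,3}$.

\emph{Limit.} Denote the approximations by $R^n,u^n,s^n$, and extend $u^n$ and $\De u^n$ by zero outside their tube. Keep $R^n$ constant in time after $T_n$. Along a subsequence, $T_n\to T_1$ and $R^n\to R$ in $C([0,T];W^{1,\sigma}(\T^2))$ for all $\sigma<\infty$. In particular $T_1>0$, and the stated alternative holds. The functions $\GG^2R^n$, $R^n_t$, $u^n$, $\De u^n$, $s^n$ converge weakly in the spaces of (i). Let $\df$ be a weak-$*$ limit in $L^\infty(0,T_1)$ of
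\[
\frac12\|u^n-u\|^2+\frac{m\ep^2}2\|R^n_t-R_t\|^2+\frac b2\|\LG(R^n-R)\|^2 .
\]
Then (i), (ii) and (iv) follow, after testing in the time variable.

Let $\varphi=\sum d_j(t)\varphi_j$ be a finite sum in which, for $t\in\operatorname{supp}d_j$, the limit wall lies in some $O$ with $\varphi_j\in Y_O$. For large $n$ the approximate wall lies in the same sets. By \eqref{gal}, the left side of \eqref{mom} for the approximation is $O(n^{-1/2})$. After \eqref{conv} is used, each term is either a product of a weakly and a strongly convergent factor, or a quadratic form in $u^n$, $R^n_t$ or $\GG^2R^n$. The coefficients of these forms converge uniformly. They are made of $\Ge\varphi$, $\ep^{-1}\partial_r\varphi^r$, $\GG\alpha^\theta$ and $\ep^{-1}\GG\alpha^z$. Since $\|\GG^2F\|=\|\LG F\|$, the forms differ in the limit from their values at $(u,R)$ by at most $10\|\varphi\|_*\int_0^\tau\df\dt$. This proves \eqref{mom} for such $\varphi$.

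Finally, a partition of unity in time and the density of the $\varphi_j$ show that every admissible field is a limit of such sums in $C^1([0,T_1];C^\infty_{\rm loc})$, with convergence of $\alpha$ as well. Inequality \eqref{mom} passes to this limit.
\end{proof}

\subsection{Target system}\label{mIV}

Let $\bar\nu,\bar k\ge0$. The unknowns are the radius $\bR(t,z)>0$ and the velocity $V(t,z)$. With $\ba=\bR^2/2$ and $\bP(t,z)=P(z,\bR(t,z))$, the system reads
\begin{equation}\label{t1}
\ba_t+(\ba V)_z=0,\qquad
V_t+VV_z+\bP_z=f+3\bar\nu\,\frac{(\ba V_z)_z}{\ba}-\bar k\,\frac V{\ba}.
\end{equation}
For $\bar\nu=0$ and $f=0$ this is \eqref{i1}, with $A=\pi\bR^2$, $Q=AV$ and $K_R=2\pi\bar k$. The system is symmetrizable hyperbolic if $\bar\nu=0$ and hyperbolic--parabolic otherwise. Smooth data with $\bR>0$ therefore give a unique local smooth solution \cite{Ma,VH}.

We fix a smooth solution on $[0,T]\times\T$ and assume that
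\begin{equation}\label{flut}
m\max V^2<b_2+2\sqrt{b\lambda},\qquad\text{where }\lambda=\min\,\bR\,\partial_RP(z,\bR)>0 .
\end{equation}
The three-dimensional field associated with it is
\begin{equation}\label{U}
U=Ve_z-\frac{\ep r}2V_z\,e_r .
\end{equation}
It is smooth and solenoidal in the whole space. It is admissible for every wall, with $\alpha=(0,V)$.

\subsection{Main result}\label{mV}

We measure the distance between the two solutions by
\[
\cD=\|u-U\|^2+\|R-\bR\|^2+\|\LG(R-\bR)\|^2+\ep^2\|R_t-\bR_t\|^2+\df ,
\]
and we put
\[
\omega=\ep^4+\nu\ep^2+(\nu-\bar\nu)^2+(k-\bar k)^2+\min\Big\{k,\frac{k^2\ep^2}\nu\Big\}.
\]

\begin{Theorem}\label{main}
Let $(\bR,V)$ be a smooth solution of \eqref{t1} on $[0,T]$ satisfying \eqref{flut}, and let $K>0$. There are positive constants $\ep_0,\delta_0,c_0,C$ such that the following holds for all $\ep\le\ep_0$, all $\nu,k\in(0,K]$ and every dissipative solution on an interval $[0,T_1]\subset[0,T]$.
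\begin{enumerate}
\item If $|R-\bR|\le\delta_0$ on $[0,\tau]\times\T^2$, then
\begin{equation}\label{est}
\operatorname*{ess\,sup}_{(0,\tau)}\cD+\int_0^\tau\big(\nu\|\De(u-U)\|^2+k\|s-s_U\|^2\big)\dt\le C\big(\cD(0)+\omega\big).
\end{equation}
\item If $\cD(0)+\omega\le c_0\ep$, then \eqref{est} holds with $\tau=T_1$, and
\begin{equation}\label{sup}
\max_{[0,T_1]\times\T^2}|R-\bR|\le C\Big(\frac{\cD(0)+\omega}\ep\Big)^{1/2}\le\frac{\delta_0}2 .
\end{equation}
\item For smooth data with $\cD(0)+\omega\le c_0\ep$, a dissipative solution exists on the whole interval $[0,T]$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Condition \eqref{flut} is a stability condition. Linearize \eqref{i2}--\eqref{i4}, with $\nu=k=f=0$ and $P=P(R)$, at $R=1$ and a constant velocity $Ve_z$. The axisymmetric modes $e^{i\kappa(z-ct)/\ep}$ satisfy
\[
mc^2+m_f(c-V)^2=S(\kappa),\qquad S(\kappa)=\frac\lambda{\kappa^2}+b_2+b\kappa^2,\qquad m_f=\frac{I_0(\kappa)}{\kappa I_1(\kappa)},
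\]
where $I_0,I_1$ are the modified Bessel functions. They grow at a rate of order $1/\ep$ when $mV^2>(1+m/m_f)S(\kappa)$, and the right side of \eqref{flut} is $\min S$. This linear computation is not used below, and we do not claim that \eqref{flut} is the exact nonlinear threshold.
\end{Remark}

\begin{Remark}
Condition \eqref{flut} is mild. For a thin Koiter shell at its rest radius, to leading order in $h_s/\ell$, one has $b=\lambda(h_s/\ell)^2/12$, and the squared pulse speed is $\lambda/2$. If $\rho_s=\rho_f$, then \eqref{flut} holds for every flow slower than the pulse.
\end{Remark}

Let $A_\ep(t,z)$ be the area of the section of $\Omega(t)$ at $z$, and let $Q_\ep(t,z)$ be the integral of $u^z$ over this section.

\begin{Corollary}\label{cor}
Let $(\bR,V)$ be as in Theorem \ref{main}, and take the data $R_0=\bR(0)$, $R_1=\bR_t(0)$, $u_0=U(0)$. In each regime below, dissipative solutions exist on $[0,T]$ for small $\ep$. All of them satisfy $R\to\bR$ uniformly, and $(A_\ep,Q_\ep)\to(A,Q)$ in $L^\infty(0,T;L^2(\T))$ with the stated error.
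\begin{enumerate}
\item Euler's model, $\bar\nu=\bar k=0$. If $\nu^2+k=o(\ep)$, the error is $O(\ep^2+\nu+\sqrt k)$. In particular it is $O(\ep^2)$ for $\nu\le\ep^2$ and $k\le\ep^4$, however small $\nu$ is.
\item The model with friction, $\bar\nu=0$ and $k=\bar k>0$. If $\ep\ll\nu\ll\sqrt\ep$, the error is $O(\nu+\ep/\sqrt\nu)$.
\item The viscous model, $\nu=\bar\nu>0$ and $k=\bar k>0$. The error is $O(\ep)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
The data are smooth, $\cD(0)=0$, and $\omega=o(\ep)$ in each case. Moreover $A_\ep-A=\frac12\int(R^2-\bR^2)\,\mathrm d\theta$ and $Q_\ep-Q=\int(u-U)^z\,\mathrm dy+V(A_\ep-A)$. Both are $O(\sqrt\omega)$ by \eqref{est}.
\end{proof}

\section{Relative entropy inequality}\label{rei}

Throughout we write
\[
w=u-U,\qquad \xi=R-\bR,\qquad a=R^2/2,\qquad \tilde s=s-s_U ,
\]
and $\bar\Omega=\{r<\bR\}$. For a function $F(t,\theta,z)$ let
\[
\zeta[F]=-VF_z-\tfrac12V_zF .
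\]
Then
\begin{equation}\label{kin}
\zeta_U=\zeta[R],\qquad R\,\zeta[R]=-(aV)_z,\qquad s_U=V(e_z+\ep R_ze_r),\qquad \bR_t=\zeta[\bR].
\end{equation}
The last identity is the first equation of \eqref{t1}. It says that $\bar\Omega$ is transported by $U$.

We use two correctors of size $\ep^2$. One balances the radial acceleration of the fluid, and the other the inertia and stiffness of the wall:
\[
q=\frac{\ep^2r^2}4\Big(V_{zt}+VV_{zz}-\frac12V_z^2\Big),\qquad h=m\ep^2\bR_{tt}+\cL\bR .
\]
A direct computation with \eqref{t1} and \eqref{U} gives
\begin{equation}\label{Ueq}
\partial_tU+U\cdot\Ge U+\Ge(\bP+q)=\Big(f+3\bar\nu\frac{(\ba V_z)_z}\ba-\bar k\frac V\ba+q_z\Big)e_z .
\end{equation}

For the wall we introduce the relative potential energy
\[
\Lambda=\cW(z,R)-\cW(z,\bR)-\bP\,(a-\ba)=\int_{\bR}^R\big(P(z,\rho)-\bP\big)\rho\,\mathrm d\rho
\]
and the quadratic forms
\begin{align*}
\cK(F)&=m\ep^2\iW\Big(\frac12F_t^2-F_t\,\zeta[F]\Big)+\frac12B(F,F),\\
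\cQ(F)&=B(F,\zeta[F])-m\ep^2\iW F_t\,\partial_t\zeta[F].
\end{align*}
Expanding $\cQ$ and using \eqref{conv}, we find
\begin{equation}\label{Q}
\begin{split}
\cQ(F)={}&m\ep^2\iW F_t\Big(V_tF_z+\frac12V_{zt}F\Big)-b_2\ep^2\iW F_z\Big(V_zF_z+\frac12V_{zz}F\Big)\\
&-b\ep^2\iW\LG F\Big(2V_zF_{zz}+2V_{zz}F_z+\frac12V_{zzz}F\Big).
\end{split}
\end{equation}
The relative entropy is
\begin{equation}\label{I}
\cI=\frac12\|w\|^2+\iW\Lambda+\cK(\xi)+\df+\iW h\xi-\Big(\iO q-\int_{\bar\Omega}q\Big).
\end{equation}

\emph{The fluid.} Subtract the momentum balance \eqref{mom} with $\varphi=U$ from \eqref{en}, and add \eqref{tr} with $\psi=|U|^2/2$. For a.e.\ $\tau$ this gives
\begin{multline}\label{r1}
\Big[\frac12\|w\|^2+\iW\cW(z,R)+\cK(R)+\df\Big]_0^\tau+\int_0^\tau\Big(2\nu\iO\De u:\De w+k\iW s\cdot\tilde s\Big)\dt\\
\le\int_0^\tau\Big(-\iO w\cdot(\partial_tU+u\cdot\Ge U-fe_z)-\iW P\,(aV)_z+\cQ(R)+10\|U\|_*\df\Big)\dt .
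\end{multline}

\emph{The pressure.} We have $\frac{\mathrm d}{\mathrm dt}\iW(\bP\ba-\cW(z,\bR))=\iW\ba\bP_t$. Together with \eqref{tr} for $\psi=\bP$, this yields
\begin{equation}\label{r2}
\frac{\mathrm d}{\mathrm dt}\iW\big(\Lambda-\cW(z,R)\big)=-\iO w\cdot\Ge\bP+\iW\big(\bP\,(aV)_z-(a-\ba)\bP_t\big).
\end{equation}
The transport formulas for $\Omega$ and $\bar\Omega$ give
\begin{equation}\label{r3}
\frac{\mathrm d}{\mathrm dt}\Big(\iO q-\int_{\bar\Omega}q\Big)=\iO w\cdot\Ge q+\Big(\iO-\int_{\bar\Omega}\Big)(q_t+U\cdot\Ge q).
\end{equation}

\emph{The wall.} For smooth $F$,
\[
\frac{\mathrm d}{\mathrm dt}\cK(F)-\cQ(F)=\iW(m\ep^2F_{tt}+\cL F)(F_t-\zeta[F]).
\]
We apply this to $F=\bR+\xi$ and to $F=\xi$, and subtract. Since $\bR_t=\zeta[\bR]$, the right sides differ by $\iW h(\xi_t-\zeta[\xi])$. Hence
\begin{equation}\label{r4}
\frac{\mathrm d}{\mathrm dt}\Big(\cK(\xi)+\iW h\xi-\cK(R)\Big)=\cQ(\xi)-\cQ(R)+\iW\xi\Big(h_t+(hV)_z-\frac12hV_z\Big).
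\end{equation}
Both sides are affine in $\xi$, with smooth coefficients. Moreover
\[
\cK(R)-\cK(\xi)=\cK(\bR)+B(\bR,\xi)-m\ep^2\iW\bR_t\,\zeta[\xi]
\]
does not contain $\xi_t$. By mollification, \eqref{r4} therefore holds in integrated form for every $R$ in the class (i).

We add \eqref{r1}, \eqref{r2} and \eqref{r4}, subtract \eqref{r3}, and use \eqref{Ueq}. The result is the relative entropy inequality
\begin{equation}\label{REI}
\boxed{\ \cI(\tau)+\int_0^\tau\big(2\nu\|\De w\|^2+k\|\tilde s\|^2\big)\dt\le\cI(0)+\int_0^\tau\sum_{j=1}^6J_j\dt\ }
\end{equation}
for a.e.\ $\tau$, where
\begin{align*}
J_1&=-\iO(w\cdot\Ge U)\cdot w-\iO q_zw^z+10\|U\|_*\df,\\
J_2&=-\iW\big((P-\bP)(aV)_z+(a-\ba)\bP_t\big),\\
J_3&=\cQ(\xi)+\iW\xi\Big(h_t+(hV)_z-\frac12hV_z\Big),\\
J_4&=-\Big(\iO-\int_{\bar\Omega}\Big)(q_t+U\cdot\Ge q),\\
J_5&=-2\nu\iO\De U:\De w-3\bar\nu\iO\frac{(\ba V_z)_z}\ba\,w^z,\\
J_6&=-k\iW s_U\cdot\tilde s+\bar k\iO\frac V\ba\,w^z .
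\end{align*}

\section{Proof of Theorem \ref{main}}\label{pr}

\subsection{Preliminaries}

Let $r_0=\frac12\min\bR$ and $\delta_0\le r_0$. Until the last step of the proof we work at times when $|\xi|\le\delta_0$, so that $r_0\le R\le C$. Constants do not depend on $\ep,\nu,k$ or on the dissipative solution.

Integration by parts on $\T^2$ gives
\begin{equation}\label{interp}
\|\GG\xi\|^2\le\|\xi\|\,\|\LG\xi\|,\qquad \|\GG^2\xi\|=\|\LG\xi\|,\qquad \|\xi_z^2\|\le3\|\xi\|_{L^\infty}\|\xi_{zz}\| .
\end{equation}
Consequently
\begin{equation}\label{X}
\|\xi\|+\|\ep R_z\|+\|\ep^2R_z^2\|+\|\ep^2R_{zz}\|\le CX,\qquad X:=\cD^{1/2}+\ep .
\end{equation}
The embedding $H^2\subset L^\infty$, applied on unit cells in the variables $(\theta,z/\ep)$, gives for any $\xi$
\begin{equation}\label{sob}
\|\xi\|_{L^\infty}^2\le C\ep^{-1}\big(\|\xi\|^2+\|\LG\xi\|^2\big).
\end{equation}

\begin{Lemma}\label{coer}
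If $\delta_0$ and $\ep_0$ are small enough, then $C^{-1}\cD-C\ep^4\le\cI\le C(\cD+\ep^4)$.
\end{Lemma}

\begin{proof}
The last two terms of \eqref{I} are $O(\ep^2\|\xi\|)$, and the upper bound follows from \eqref{interp}. For the lower bound let $\sigma\in(0,\frac12)$. For small $\delta_0$ we have $\Lambda\ge\frac12(1-\sigma)\lambda\xi^2$. Furthermore,
\begin{gather*}
\frac12\xi_t^2-\xi_t\zeta[\xi]\ge\frac\sigma2\xi_t^2-\frac{\zeta[\xi]^2}{2(1-\sigma)},\\
\ep^2\|\zeta[\xi]\|^2\le(1+\sigma)\max V^2\,\|\ep\xi_z\|^2+C_\sigma\ep^2\|\xi\|^2 .
\end{gather*}
By \eqref{interp}, $\lambda\|\xi\|^2+b\|\LG\xi\|^2\ge2\sqrt{b\lambda}\,\|\ep\xi_z\|^2$. Hence
\begin{multline*}
2\iW\Lambda+2\cK(\xi)\ge\sigma\big(m\ep^2\|\xi_t\|^2+\lambda\|\xi\|^2+b\|\LG\xi\|^2\big)-C_\sigma\ep^2\|\xi\|^2\\
+\Big(b_2+2(1-2\sigma)\sqrt{b\lambda}-\frac{1+\sigma}{1-\sigma}\,m\max V^2\Big)\|\ep\xi_z\|^2 .
\end{multline*}
By \eqref{flut} we can fix $\sigma$ so that the last bracket is nonnegative. We then fix $\delta_0$ and $\ep_0$, and conclude by Young's inequality.
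\end{proof}

The next lemma replaces Korn's inequality. It allows an integration by parts along the tube as if $w^z$ were constant on each section and the wall were $\{r=\bR\}$. A direct integration by parts would produce a wall term containing $\xi_z$, which is too large by a factor $1/\ep$.

\begin{Lemma}\label{rod}
Let $g\in C^2(\T)$ and $w,\De w\in L^2(\Omega)$. Then
\[
\Big|\iO\Big(g\,\partial_zw^z+\frac{(g\ba)_z}\ba\,w^z\Big)\Big|\le C\|g\|_{C^2}\,X\,\big(\|\De w\|+\|w\|\big).
\]
\end{Lemma}

\begin{proof}
We may assume $\|g\|_{C^2}\le1$. We may also assume that $w$ is smooth on $\overline\Omega$. Indeed, for $\vartheta<1$ replace $w=(w^y,w^z)$ by $(\vartheta w^y,w^z)(\vartheta y,z)$, which is defined near $\overline\Omega$, and mollify. As $\vartheta\to1$ this approximates both $w$ and $\De w$ in $L^2$. In this proof $\int'$ denotes the integral over $\Omega$ with respect to $\mathrm dr\,\mathrm d\theta\,\mathrm dz$. For a.e.\ $\theta$, the function $R(\theta,\cdot)$ belongs to $H^2(\T)$, and we integrate by parts in the variables $(r,z)$.

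Choose $\beta_2,\beta_3\in C_c^\infty(0,r_0)$ such that $Z(r,\rho)=\rho^2\beta_2(r)+\rho^3\beta_3(r)$ satisfies
\[
\int_0^{r_0}Z(r,\rho)\,r\,\mathrm dr=\frac{\rho^2}2,\qquad \int_0^{r_0}Z(r,\rho)\,r^2\,\mathrm dr=\frac{\rho^3}3 .
\]

\emph{Step 1: moving the axial stress into the core.} Put
\[
G(r,\theta,z)=g(z)\int_0^r(r-\varrho)\big(1-Z(\varrho,R(\theta,z))\big)\varrho\,\mathrm d\varrho .
\]
Then $G_{rr}=g(1-Z(r,R))\,r$. By the moment conditions, $G$ and $G_r$ vanish on the axis and on the wall, and therefore so does $G_z$. Using \eqref{Dc}, we obtain
\begin{align*}
{\int}'G_{rr}\,\partial_zw^z&={\int}'G_{rz}\,\partial_rw^z=\ep{\int}'G_{rz}\big(2(\De w)^{rz}-\partial_zw^r\big)\\
&={\int}'\big(2\ep G_{rz}(\De w)^{rz}-\ep^2G_{zz}(\De w)^{rr}\big).
\end{align*}
We have $|G_{rz}|\le Cr(1+|R_z|)$ and $|G_{zz}|\le Cr(1+R_z^2+|R_{zz}|)$. By \eqref{X}, the last integral is $O(X\|\De w\|)$. Replacing $Z(r,R)$ by $Z(r,\bR)$ costs $O(\|\xi\|\,\|\De w\|)$. Since $Z$ is supported in $r<r_0$, we can now integrate by parts in $z$:
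\begin{equation}\label{s1}
\iO g\,\partial_zw^z=-\iO\eta\,w^z+O(X\|\De w\|),\qquad \eta=\partial_z\big(g\,Z(r,\bR)\big).
\end{equation}

\emph{Step 2: spreading the force over the section.} We have $\int_0^{r_0}\eta\,r\,\mathrm dr=(g\ba)_z$. Hence
\[
H=\int_0^r\Big(\eta-\frac{(g\ba)_z}a\Big)\varrho\,\mathrm d\varrho
\]
vanishes on the axis and on the wall. Moreover $|H|\le Cr$ and $|H_z|\le Cr(1+|R_z|)$. By \eqref{Dc} and \eqref{X},
\begin{align*}
\iO\Big(\eta-\frac{(g\ba)_z}a\Big)w^z&=-{\int}'H\,\partial_rw^z=-\ep{\int}'\big(2H(\De w)^{rz}+H_zw^r\big)\\
&=O\big(\ep\|\De w\|+X\|w\|\big).
\end{align*}
Replacing $1/a$ by $1/\ba$ costs $O(\|\xi\|\,\|w\|)$. Together with \eqref{s1}, this proves the lemma.
\end{proof}

\subsection{Estimates of the remainder}

By \eqref{U}, $\|U\|_*\le C$. The functions $q_z$ and $q_t+U\cdot\Ge q$ are $O(\ep^2)$ on $\Omega\cup\bar\Omega$, and $h$ is $O(\ep^2)$ in $C^1$. Formula \eqref{Q} and \eqref{interp} give $|\cQ(\xi)|\le C\cD$. Thus
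\begin{equation}\label{J134}
|J_1|+|J_3|+|J_4|\le C\big(\cD+\ep^2\cD^{1/2}\big)\le C(\cD+\ep^4).
\end{equation}

To estimate $J_2$, regard $P$ as a function of $(z,a)$ and put $d=a-\ba$. The first equation of \eqref{t1} gives $(aV)_z=-\ba_t+V_zd+Vd_z$. Therefore
\[
J_2=\iW\big(P-\bP-\partial_aP(z,\ba)\,d\big)\ba_t-\iW(P-\bP)V_zd-\iW V(P-\bP)\,d_z .
\]
The first two integrals are $O(\|\xi\|^2)$. For the third, let
\[
\Psi(t,z,d)=\int_0^d\big(P(z,\ba+d')-P(z,\ba)\big)\,\mathrm dd' .
\]
Both $\Psi$ and its derivative $\Psi_z$ at fixed $d$ are $O(d^2)$. Since $\partial_z[\Psi(t,z,d)]=(P-\bP)d_z+\Psi_z$, we get
\[
-\iW V(P-\bP)\,d_z=\iW\big(V_z\Psi+V\Psi_z\big)=O(\|\xi\|^2).
\]
Hence
\begin{equation}\label{J2}
|J_2|\le C\cD .
\end{equation}

\subsection{Dissipative terms}

\emph{Viscosity.} The nonzero components of $\De U$ are
\[
(\De U)^{zz}=V_z,\qquad (\De U)^{rr}=(\De U)^{\theta\theta}=-\tfrac12V_z,\qquad (\De U)^{rz}=-\tfrac14\ep rV_{zz}.
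\]
Since $\De w$ is trace free,
\[
2\De U:\De w=3V_z\,\partial_zw^z-\ep rV_{zz}(\De w)^{rz}.
\]
It follows that
\begin{multline*}
J_5=-3\nu\iO\Big(V_z\,\partial_zw^z+\frac{(\ba V_z)_z}\ba w^z\Big)\\
+\nu\ep\iO rV_{zz}(\De w)^{rz}+3(\nu-\bar\nu)\iO\frac{(\ba V_z)_z}\ba w^z .
\end{multline*}
Lemma \ref{rod} with $g=V_z$ and Young's inequality yield
\begin{equation}\label{J5}
|J_5|\le\frac\nu2\|\De w\|^2+C\big(\cD+\nu\ep^2+(\nu-\bar\nu)^2\big).
\end{equation}

\emph{Friction.} We give two bounds. By \eqref{kin} and \eqref{X}, $\|s_U\|\le C(1+\cD^{1/2})$. Young's inequality and $\bar k^2\le C((k-\bar k)^2+k)$ give at once
\begin{equation}\label{J6a}
|J_6|\le\frac k2\|\tilde s\|^2+C\big(\cD+(k-\bar k)^2+k\big).
\end{equation}

For the second bound we compare the friction on the wall with the friction in the bulk. Formula \eqref{green} holds for the smooth field $U$ with its own trace. It therefore holds for $w$, whose trace is, by \eqref{kin},
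\[
\tilde s+\ep(R_t-\zeta[R])e_r=\tilde s+\ep(\xi_t-\zeta[\xi])e_r,\qquad\text{with}\quad \ep\|\xi_t-\zeta[\xi]\|\le C\cD^{1/2}.
\]
We apply it to the Poiseuille stress $\Sigma=\ep g\,(y\otimes e_z+e_z\otimes y)$, where $g=V/\bR^2$. This tensor satisfies
\[
\Dive\Sigma=\frac V\ba\,e_z+\ep g_z\,y,\qquad \ep^{-1}\Sigma N=gR^2(e_z-\ep R_ze_r)\quad\text{on the wall}.
\]
We obtain
\begin{multline*}
\iO\frac V\ba w^z-\iW s_U\cdot\tilde s=\iW(gR^2-V)\tilde s^z-\iW(gR^2+V)\,\ep R_z\,\tilde s^r\\
-\iW gR^2\,\ep R_z\,\ep(\xi_t-\zeta[\xi])-\ep\iO r\big(2g(\De w)^{rz}+g_zw^r\big).
\end{multline*}
Since $|gR^2-V|\le C|\xi|$, the right side is bounded by
\[
CX\big(\|\tilde s\|+\cD^{1/2}\big)+C\ep\|\De w\| .
\]
Now $J_6$ equals $k$ times the left side, plus $(\bar k-k)\iO\ba^{-1}Vw^z$. Using $k\ep^2\le\nu\ep^2+k^2\ep^2/\nu$, we arrive at
\begin{equation}\label{J6b}
|J_6|\le\frac k2\|\tilde s\|^2+\frac\nu2\|\De w\|^2+C\Big(\cD+(k-\bar k)^2+\nu\ep^2+\frac{k^2\ep^2}\nu\Big).
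\end{equation}

\emph{Conclusion.} Insert \eqref{J134}, \eqref{J2}, \eqref{J5} and the better of \eqref{J6a}, \eqref{J6b} into \eqref{REI}. By Lemma \ref{coer},
\[
\cD(\tau)+\int_0^\tau\big(\nu\|\De w\|^2+k\|\tilde s\|^2\big)\dt\le C\big(\cD(0)+\omega\big)+C\int_0^\tau\cD\dt
\]
for a.e.\ $\tau$ such that $|\xi|\le\delta_0$ on $[0,\tau]\times\T^2$. Gronwall's lemma gives \eqref{est}, which is the first assertion.

Suppose now that $\cD(0)+\omega\le c_0\ep$. By \eqref{sob}, $|\xi(0)|\le\delta_0/2$ if $c_0$ is small. Let $[0,\tau_*]\subset[0,T_1]$ be the maximal interval on which $|\xi|\le\delta_0$. Estimates \eqref{est} and \eqref{sob} and the continuity of $\xi$ give \eqref{sup} on $[0,\tau_*]$, after a further decrease of $c_0$. Hence $\tau_*=T_1$, which is the second assertion.

Finally, apply Proposition \ref{ex} with $R_-=\frac14\min\bR$ and $R_+=2\max\bR$. By \eqref{sup}, the radius never reaches these values, so $T_1=T$. The proof of Theorem \ref{main} is complete. \hfill$\Box$

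\end{document}
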